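\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title{Exact minimax rates for the copula density\\ and the price of unknown margins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax quadratic risk for estimating a $d$-variate copula density on the Besov balls $\mathcal B^s_{p,q}$, for all $0<p,q\le\infty$ and $s>d(1/p-1/2)_+$. The density need not be bounded, and the upper and lower bounds agree up to constants. A single wavelet thresholding procedure, computed from the ranks, attains the rate adaptively with no logarithmic loss. We solve the same problem for known margins. The two rates coincide when $d\ge4$. When $d=2$ or $3$, there is an explicit zone in which unknown margins cost a power of the sample size, whatever the estimator. We also show that the procedure improves on local hard thresholding in the maxiset sense.

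\medskip\noindent\emph{Keywords:} copula density, ranks, unbounded density, thresholding rules, minimax theory, maxiset theory.
\end{abstract}

\section{Introduction}

Copulas separate the dependence structure of a random vector from the laws of its coordinates. This rests on the following result \cite{Sklar}.

\begin{theorem}[Sklar]
A distribution function $F$ on $\mathbb R^d$ with continuous margins $F_1,\dots,F_d$ can be written $F(x)=C(F_1(x_1),\dots,F_d(x_d))$ for exactly one distribution function $C$ on $[0,1]^d$ with uniform margins.
\end{theorem}

Let $d\ge2$. We observe independent vectors $X_1,\dots,X_n$ with law $F$, and we want to estimate the density $c$ of $C$, the \textbf{copula density}. The vectors $U_l=(F_1(X_l^1),\dots,F_d(X_l^d))$ have density $c$, but they cannot be computed when the margins are unknown.

Genest, Masiello and Tribouley \cite{GMT} replaced the $U_l$ by normalized ranks in a linear wavelet estimator, tuned to a known smoothness. Autin, Le Pennec and Tribouley \cite{ALT} made the method adaptive by thresholding. For a \emph{bounded} $c$ in $\mathcal B^s_{2,\infty}$ they obtained the rate $(\log n/n)^{2s/(2s+d)}$, and they identified the maxisets of their rules among bounded densities. Seck and Mamane \cite{SM} studied the linear estimator in uniform norm. In each of these works the ranks do as well as the $U_l$. Ngounou Bakam and Pommeret \cite{NP} do not assume boundedness. They bound the risk of a Legendre projection estimator on ellipsoids, with a truncation that depends on the smoothness.

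Boundedness is a real restriction. For instance, the density of a non-trivial bivariate Gaussian copula is square integrable \cite{Beare} but unbounded. With direct observations, unbounded densities are known to change the minimax rates. Birg\'e \cite{B} gave a lower bound based on one spike in dimension one. Sart \cite{Sart} obtained near minimax results over a wide range of Besov classes on $[0,1]$. See also Lepski and Willer \cite{LW} for Nikol'skii classes on $\mathbb R^d$.

This paper gives the exact order of the minimax risk in the copula model. Put
\begin{equation}\label{exponents}
\sigma=s-d\Big(\frac1p-\frac12\Big)_+,\qquad \alpha=\frac{2s}{2s+d},\qquad \beta=\frac{4\sigma}{2\sigma+d}.
\end{equation}
On a ball of $\mathcal B^s_{p,q}$ with $\sigma>0$, the minimax quadratic risk is of order
\[
n^{-\alpha}+n^{-\beta}+n^{-\sigma},
\]
except that on the line $\alpha=\beta$ the first term carries an explicit and unavoidable power of $\log n$. The rate is attained adaptively. The case $p=2$, $q=\infty$ removes both the logarithm and the boundedness assumption from the minimax theorem of \cite{ALT}.

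The term $n^{-\sigma}$ disappears when the margins are known, and it can dominate when $d\le3$. So \textbf{unknown margins can change the minimax exponent}. To our knowledge this has not been observed before. We do not claim the exponent $\beta$ as new, since it is the multivariate form of the exponent in \cite{B}. We do have to show that it survives the constraint of uniform margins.

The procedure uses two known ideas. Thresholds adapted to the local variance appear in Reynaud-Bouret, Rivoirard and Tuleau-Malot \cite{RRT}. The penalty $k\log(em/k)$ is that of Birg\'e and Massart \cite{BM}. We apply this penalty inside groups of coefficients whose supports contain comparable numbers of observations.

Section 2 fixes the wavelet basis and Section 3 defines the estimators. Sections 4 and 5 state the minimax and maxiset results. These are proved in Section 6 from two propositions, which are established in the Appendix.

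\section{Wavelet setting}

Fix an integer $r\ge2$. We use the tensor-product, boundary-corrected orthonormal basis of $L_2([0,1]^d)$ of Cohen, Daubechies and Vial \cite{CDV}, with regularity $C^r$. It consists of finitely many scaling functions $\phi_k$ at a level $j_0$, and of wavelets $\psi_\lambda$ with $\lambda\in\Lambda_j$, $j\ge j_0$, where $|\Lambda_j|\asymp2^{jd}$. The constants belong to the span of the $\phi_k$. For some $C_0\ge1$ the following standard properties hold.

\begin{itemize}
\item[(W1)] If $\lambda\in\Lambda_j$, then $\psi_\lambda$ is supported in the closure of a half-open box $Q_\lambda\subset[0,1]^d$, with vertices in $2^{-j}\mathbb Z^d$ and sides at most $C_02^{-j}$. Moreover $\|\psi_\lambda\|_\infty+2^{-j}\|\nabla\psi_\lambda\|_\infty\le C_02^{jd/2}$.
\item[(W2)] Each $\psi_\lambda$ is orthogonal to the polynomials of degree less than $r$.
\item[(W3)] $\Lambda_j$ is partitioned into at most $C_0$ classes, called \emph{colours}, within which the boxes are disjoint.
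\item[(W4)] Call $\psi_\lambda$ \emph{pure} if its $d$ factors all have integral zero, so that its one-dimensional margins vanish. A cube in $[0,1]^d$ of side $w\ge C_02^{-j}$ contains at least $(2^jw/C_0)^d$ disjoint boxes of pure wavelets of level $j$.
\end{itemize}

We write $\theta_\lambda(f)=\int f\psi_\lambda$ and $\theta_j(f)=(\theta_\lambda(f))_{\lambda\in\Lambda_j}$, and we omit $f$ when $f=c$. The projection on the scaling functions and the levels below $j$ is denoted $P_j$.

\section{Estimation procedures}

Let $M$ be the power of two with $n/4<M\le n/2$. The first $M-1$ observations are used to rank the other $N=n-M+1$:
\[
V_l^m=\frac1M\Big(\frac12+\#\{l'<M:\ X_{l'}^m\le X_l^m\}\Big),\qquad M\le l\le n,\quad 1\le m\le d.
\]
Define $J$ by $2^J\le\sqrt n<2^{J+1}$. For $\lambda\in\Lambda_j$ with $j_0\le j\le J$, put
\[
\widehat\theta_\lambda=\frac1N\sum_l\psi_\lambda(V_l),\qquad N_\lambda=\#\{l:V_l\in Q_\lambda\}.
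\]
Fix an integer $K>2+2r/d$ and a constant $\kappa\ge192C_0^2$. The index $\lambda$ is \emph{active} if $N_\lambda\ge K$. Its \emph{height} is the integer $i\ge0$ such that
\[
2^i\le\max(1,2^{jd}N_\lambda/N)<2^{i+1}.
\]
A \textbf{stratum} is a non-empty set formed by all the active indices of a given level, colour and height.

Write $\Delta(k,m)=k\log(em/k)$, with $\Delta(0,m)=0$. In a stratum $\cS$ of height $i$, we keep a subset $S\subset\cS$ that maximizes
\begin{equation}\label{crit}
\sum_{\lambda\in S}\widehat\theta_\lambda^{\,2}-\kappa\,\frac{2^i}N\,\Delta(|S|,|\cS|).
\end{equation}
A maximizer consists of the largest coefficients of the stratum, so this is hard thresholding at a data-driven level. The \textbf{stratified thresholding estimator} is
\[
\widetilde c=\sum_k\Big(\frac1N\sum_l\phi_k(V_l)\Big)\phi_k+\sum_{\lambda\text{ kept}}\widehat\theta_\lambda\psi_\lambda.
\]
It depends on the data only through the ranks, so its law does not depend on the margins.

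When the margins are known, $\widehat c$ denotes the same construction with $V_l=U_l$ for $1\le l\le n$, $N=n$, and $2^J\le n<2^{J+1}$.

The square integrable copula densities form a closed convex subset of $L_2$. Projecting either estimator on this set gives a true copula density and does not increase the loss.

\section{Minimax results}

\subsection{Minimax approach}

For a class $\mathcal C$ of copula densities, we compare
\[
\mathcal R_n(\mathcal C)=\inf_{\bar c}\ \sup_{c\in\mathcal C}\ \sup_{F_1,\dots,F_d}\E\|\bar c(X_1,\dots,X_n)-c\|_2^2
\]
with
\[
\mathcal R_n^0(\mathcal C)=\inf_{\bar c}\ \sup_{c\in\mathcal C}\E\|\bar c(U_1,\dots,U_n)-c\|_2^2 .
\]
The margins range over all continuous distribution functions. The infima are over all estimators, whether or not they are based on ranks. Clearly $\mathcal R_n^0\le\mathcal R_n$.

The symbols $\lesssim$ and $\asymp$ denote inequalities valid for large $n$, with constants that depend only on the basis, on $K$ and $\kappa$, and on the parameters of the class.

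\subsection{Besov spaces}

\begin{definition}
For $0<s<r$ and $0<p,q\le\infty$, put
\[
\|f\|_{s,p,q}=\|P_{j_0}f\|_2+\Big\|\big(2^{j(s+d/2-d/p)}\|\theta_j(f)\|_{\ell_p}\big)_{j\ge j_0}\Big\|_{\ell_q}.
\]
For $L>0$, let $\mathcal C^s_{p,q}(L)$ be the set of copula densities $c\in L_2$ with $\|c-1\|_{s,p,q}\le L$.
\end{definition}

When $\sigma>0$, this is the usual wavelet description of the space $\mathcal B^s_{p,q}$, and
\begin{equation}\label{embed}
\|f\|_{\sigma,2,q}\lesssim\|f\|_{s,p,q}.
\end{equation}

\subsection{Optimality}

With the exponents (\ref{exponents}), define
\[
v_n=\begin{cases}n^{-\min(\alpha,\beta)}&\text{if }\alpha\ne\beta,\\[2pt]
n^{-\alpha}(\log n)^{(1-(2-\alpha)/q)_+}&\text{if }\alpha=\beta.\end{cases}
\]
In the next three theorems, $0<p,q\le\infty$, $d(1/p-1/2)_+<s<r$, $L>0$ and $\mathcal C=\mathcal C^s_{p,q}(L)$. The estimators use none of $s,p,q,L$. Since $r$ is arbitrary, the minimax rates are determined for every $\sigma>0$.

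\begin{theorem}[Unknown margins]\label{main}
\[
\mathcal R_n(\mathcal C)\ \asymp\ \sup_{c\in\mathcal C}\E\|\widetilde c-c\|_2^2\ \asymp\ v_n+n^{-\sigma}.
\]
\end{theorem}

\begin{theorem}[Known margins]\label{known}
\[
\mathcal R_n^0(\mathcal C)\ \asymp\ \sup_{c\in\mathcal C}\E\|\widehat c-c\|_2^2\ \asymp\ v_n .
\]
\end{theorem}

\begin{theorem}[Bounded densities]\label{bounded}
Let $L'\ge2$ and $\mathcal C'=\{c\in\mathcal C:\|c\|_\infty\le L'\}$. Then
\[
\mathcal R_n^0(\mathcal C')\ \asymp\ \mathcal R_n(\mathcal C')\ \asymp\ \sup_{c\in\mathcal C'}\E\|\widetilde c-c\|_2^2\ \asymp\ n^{-\alpha}.
\]
\end{theorem}

The inequality $\sigma<\beta$ is equivalent to $2\sigma+d<4$. This gives the following.

\begin{corollary}
If $d\in\{2,3\}$ and $\sigma<\min(\alpha,2-d/2)$, then $\mathcal R_n(\mathcal C)/\mathcal R_n^0(\mathcal C)$ grows at least like a positive power of $n$. In all other cases this ratio is bounded.
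\end{corollary}

\subsection{Comments on the rates}

For $p\ge2$ we have $\sigma=s>\alpha$ and $\beta=2\alpha$. The rate is then $n^{-2s/(2s+d)}$ for all $s$, with no boundedness assumption.

For $d=2$, Theorem \ref{main} reduces to $\mathcal R_n(\mathcal C)\asymp n^{-\min(\alpha,\sigma)}$. On a ball of $\mathcal B^{3/2}_{1,q}$, for example, the risk is of order $n^{-3/5}$ with known margins and $n^{-1/2}$ with unknown margins. The lower bound shows why. A peak of width $n^{-1/2}$ can be visible in the data, but its position on the copula scale is determined only up to $n^{-1/2}$.

The condition $\sigma>0$ cannot be relaxed. The balls grow as $s$ decreases, so Theorem \ref{known} excludes every polynomial rate when $\sigma\le0$. Our results concern the quadratic loss only. They say nothing about copulas with tail dependence, whose densities are not square integrable \cite{Beare}.

\section{Maxiset results}

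Fix $0<s<r$ and let $r_n=(\log n/n)^\alpha$. Following \cite{CDKP}, the maxiset $\mathcal{MS}(\bar c,r_n)$ of a procedure $\bar c$ is the set of copula densities at which its risk is $O(r_n)$.

\begin{definition}
The local weak Besov space $\mathcal W_L(2-2\alpha)$ is the set of $f\in L_2$ such that
\[
\sup_{0<x\le1}x^{2-2\alpha}\,\#\{\lambda:|\theta_\lambda(f)|>x\}<\infty.
\]
\end{definition}

Among bounded copula densities, the largest maxiset found in \cite{ALT} is that of local hard thresholding. It equals $\mathcal B^{d\alpha/2}_{2,\infty}\cap\mathcal W_L(2-2\alpha)$. We write these spaces in the basis of Section 2.

\begin{theorem}\label{maxiset}
Every bounded copula density in $\mathcal W_L(2-2\alpha)$ belongs to $\mathcal{MS}(\widetilde c,r_n)$. This maxiset also contains a bounded copula density that is not in $\mathcal W_L(2-2\alpha)$.
\end{theorem}

Thus the maxiset of $\widetilde c$ is strictly larger, even among bounded densities. We do not characterize it exactly.

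\section{Proofs}

\subsection{Preliminaries}

Let $0=U^m_{(0)}<U^m_{(1)}<\dots<U^m_{(M)}=1$ be the ordered values of $U_1^m,\dots,U_{M-1}^m$, with the two endpoints added. Put $G_m=(k+1/2)/M$ on $[U^m_{(k)},U^m_{(k+1)})$, and $G(u)=(G_1(u_1),\dots,G_d(u_d))$. Almost surely $V_l=G(U_l)$.

Given the first $M-1$ observations, the $V_l$ are therefore independent with a common law $\mu$, the image of $c(u)\,du$ under $G$. Set
\[
R_\lambda=G^{-1}(Q_\lambda),\qquad \delta_j=(2^j\log n/n)^{1/2}.
\]
The first proposition splits the effect of ranking in two. One part is small in $\ell_2$. The other is small compared with the local mass.

\begin{proposition}\label{ranks}
Let $0<t<1$ and $\|c-1\|_{t,2,\infty}\le L$. There is an event $\Omega$, determined by the first $M-1$ observations, with $\Pp(\Omega^c)\le n^{-d-1}$ and the following properties. On $\Omega$, for $j\le J$ and $\lambda\in\Lambda_j$, the set $R_\lambda$ is a box with $|R_\lambda|\asymp2^{-jd}$, and $\int\psi_\lambda\,d\mu=\theta'_\lambda+\eta_\lambda$ with
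\begin{equation}\label{local}
|\theta'_\lambda|\lesssim2^{jd/2}\mu(Q_\lambda),\qquad|\eta_\lambda|\lesssim\delta_j2^{jd/2}\mu(Q_\lambda).
\end{equation}
Moreover,
\begin{align}
\E\,\one_\Omega\sum_{j\le J}\sum_{\lambda\in\Lambda_j}(\theta'_\lambda-\theta_\lambda)^2&\lesssim n^{-t},\label{shift}\\
n\sum_{j\le J}\delta_j^42^{jd}\sum_{\lambda\in\Lambda_j}\mu(Q_\lambda)^3&\lesssim n^{-t}\quad\text{on }\Omega.\label{cubic}
\end{align}
\end{proposition}

For a finite set $\cS$ of indices and $v>0$, define the ideal risk
\[
\cO(\cS,v)=\min_{S\subset\cS}\Big\{\sum_{\lambda\in\cS\setminus S}\theta_\lambda^2+v\,\Delta(|S|,|\cS|)\Big\}.
\]
It increases with $\cS$, because $\Delta(k,m)$ increases with $m$ and with $k\le m$.

Let $\Phi(z)=z^K$ on $[0,1]$ and $\Phi(z)=1+K(z-1)$ for $z\ge1$. This function is convex and $\Phi(z)\asymp\min(z,z^K)$. We measure the large values of $c$ by
\[
\cH(A)=\int\Phi(c(u)/A)\,du.
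\]

\begin{proposition}\label{risk}
Let $0<t<1$ and $2<\varrho<K$. Assume that $\|c-1\|_{t,2,\infty}\le L$ and that $\cH(2^i)\le L2^{-i\varrho}$ for all $i\ge0$. There are random sets $\cU_{ji}\subset\Lambda_j$, for $j_0\le j\le J$ and $i\ge0$, such that each index belongs to at most two of them, $\E|\cU_{ji}|\lesssim2^{jd}\cH(2^i)$, and
\begin{equation}\label{oracle}
\E\|\widetilde c-c\|_2^2\lesssim\sum_{j,i}\E\,\cO(\cU_{ji},2^i/n)+n^{-\frac{\varrho-2}{\varrho-1}}+n^{-t}.
\end{equation}
If in addition $c\le L$, then $\Pp(\lambda\in\cU_{ji})\lesssim2^{-iK}$. The same statements hold for $\widehat c$, with $\sum_{j>J}\|\theta_j\|_{\ell_2}^2$ in place of $n^{-t}$.
\end{proposition}

\begin{lemma}\label{jackson}
Let $0<p\le2$, $0<\eps\le1$ and $\sum_{\lambda\in\cS}|\theta_\lambda|^p\le R^p$. Then, with a constant depending only on $\eps$,
\[
\cO(\cS,v)\lesssim(|\cS|v)^\eps\,(R^pv^{1-p/2})^{1-\eps}.
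\]
\end{lemma}

\begin{proof}
Put $m=|\cS|$ and $k_0=R^pv^{-p/2}$. The claim is $\cO\lesssim vm^\eps k_0^{1-\eps}$. If $k_0\ge m$, take $S=\cS$. Otherwise take $S=\{\lambda:\theta_\lambda^2>v\}$. Then $|S|\le k_0$ and the omitted squares sum to at most $vk_0$. Hence $\cO\le2vk_0\log(em/k_0)\lesssim vk_0(m/k_0)^\eps$.
\end{proof}

We also use Peetre's embedding \cite{P} of $\mathcal B^{\sigma'}_{2,q}$ in the Lorentz space $L_{\varrho,q}$. For $2<\varrho<\infty$, $\sigma'=d/2-d/\varrho<r$ and $0<q\le\infty$, it states that
\begin{equation}\label{peetre}
\big\|\big(2^i\,|\{|f|>2^i\}|^{1/\varrho}\big)_{i\in\mathbb Z}\big\|_{\ell_q}\lesssim\|f\|_{\sigma',2,q}.
\end{equation}

\subsection{Proof of Theorems \ref{main} and \ref{known} (first step: upper bounds)}\label{upper}

By (\ref{embed}) we may assume $p\le2$, so that $\sigma=s+d/2-d/p$.

\paragraph{Choice of $\varrho$ and $t$.}
The function $\varrho\mapsto(\varrho-2)/(\varrho-1)$ is increasing. It takes the value $\alpha$ at $2+2s/d<K$. When $\sigma<d/2$, it takes the value $\beta$ at $2d/(d-2\sigma)$.

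If $\beta\le\alpha$, then $\sigma<d/2$ and we take $\varrho=2d/(d-2\sigma)$. If $\beta>\alpha$, we take $\varrho\in(2+2s/d,K)$ with $d/2-d/\varrho\le\sigma$. In both cases $2<\varrho<K$ and $n^{-(\varrho-2)/(\varrho-1)}\le v_n$.

Take $t=\min(\sigma,\alpha)$, so that $n^{-t}\le v_n+n^{-\sigma}$. For $\widehat c$, we have $\sum_{j>J}\|\theta_j\|^2_{\ell_2}\lesssim n^{-2\sigma}\le n^{-\beta}$.

Let $z_i=2^i|\{c>2^i\}|^{1/\varrho}$. By (\ref{embed}) and (\ref{peetre}), $\|z\|_{\ell_q}\lesssim1$. Splitting the integral according to the value of $c$ gives
\[
\cH(2^i)\lesssim2^{-i\varrho}\sum_{i'\in\mathbb Z}z_{i'}^\varrho\min\big(2^{(1-\varrho)(i'-i)},2^{(K-\varrho)(i'-i)}\big).
\]
Convolution with a geometrically decaying kernel is bounded on $\ell_{q/\varrho}$. So there are positive sequences $x$ and $y$, with $\ell_q$ norms $\lesssim1$, such that
\[
\cH(2^i)\le2^{-i\varrho}x_i^\varrho,\qquad\|\theta_j\|_{\ell_p}\le2^{-j\sigma}y_j.
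\]
Replace $x_i$ by $\sup_{i'}2^{-|i-i'|/(2K)}x_{i'}$, and do the same for $y$. The norms remain bounded, and consecutive terms now differ by a factor at most $2^{1/(2K)}$.

Proposition \ref{risk} applies. It remains to show that $\Sigma=\sum_{j,i}\E\,\cO(\cU_{ji},2^i/n)\lesssim v_n$.

\paragraph{Bound for one term.}
Put
\[
\mathsf a_{ji}=n^{-1}2^{jd}2^{i(1-\varrho)}x_i^\varrho,\qquad
\mathsf b_{ji}=2^{-jp\sigma}y_j^p\,(2^i/n)^{1-p/2},\qquad
\vartheta=\frac{\sigma}{s+d/2}\in(0,1).
\]
By Lemma \ref{jackson} and Jensen's inequality, $\E\,\cO(\cU_{ji},2^i/n)\lesssim\mathsf a_{ji}^\eps\mathsf b_{ji}^{1-\eps}$ for each fixed $\eps\in(0,1]$. We use this with $\eps=\vartheta\pm\eps'$ for a small $\eps'>0$. Since $d\vartheta=p\sigma(1-\vartheta)$ and $p(1-\vartheta)=2-2\alpha$, we obtain
\begin{equation}\label{oneterm}
\E\,\cO(\cU_{ji},2^i/n)\lesssim n^{-\alpha}\,2^{i(\alpha-\varrho\vartheta)}\,x_i^{\varrho\vartheta}\,y_j^{2-2\alpha}\,k_{ji},
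\qquad k_{ji}=\min\Big(\frac{\mathsf a_{ji}}{\mathsf b_{ji}},\frac{\mathsf b_{ji}}{\mathsf a_{ji}}\Big)^{\eps'}.
\end{equation}
The ratio $\mathsf a_{ji}/\mathsf b_{ji}$ is multiplied by at least $2$ when $j$ increases by one. It is divided by at least $\sqrt2$ when $i$ increases by one. Therefore
\begin{equation}\label{schur}
\sup_i\sum_jk_{ji}+\sup_j\sum_ik_{ji}\lesssim1.
\end{equation}

\paragraph{The case $\beta>\alpha$.}
Here $\varrho\sigma\ge d(\varrho-2)/2>s$, that is, $\varrho\vartheta>\alpha$. Summing (\ref{oneterm}) over $j$ and then over $i$ gives $\Sigma\lesssim n^{-\alpha}$.

\paragraph{The case $\beta\le\alpha$.}
Here $\varrho\sigma=d(\varrho-2)/2$, which gives $\alpha-\varrho\vartheta=(\varrho-1)(\alpha-\beta)$. Define $i_*$ and $j_*$ by $2^{i_*}=n^{1/(\varrho-1)}$ and $j_*d=i_*\varrho$.

For $j>j_*$, take $S=\emptyset$ in $\cO$. These terms sum to at most
\[
2\sum_{j>j_*}\|\theta_j\|_{\ell_2}^2\lesssim2^{-2j_*\sigma}=n^{-\beta}.
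\]
For $j\le j_*$ and $i>i_*$, use the bound $\mathsf a_{ji}$. These terms sum to
\[
O\big(n^{-1}2^{j_*d}2^{i_*(1-\varrho)}\big)=O(n^{-\beta}).
\]
For $j\le j_*$ and $i\le i_*$, use (\ref{oneterm}) and (\ref{schur}). If $\beta<\alpha$, the sum is $O(n^{-\alpha}2^{i_*(\varrho-1)(\alpha-\beta)})=O(n^{-\beta})$. If $\beta=\alpha$, then $\varrho\vartheta=\alpha$ and $x_i^\alpha y_j^{2-2\alpha}\le x_i^{2-\alpha}+y_j^{2-\alpha}$. By H\"older's inequality, the sum is then at most a constant times
\[
n^{-\alpha}\Big(\sum_{i\le i_*}x_i^{2-\alpha}+\sum_{j\le j_*}y_j^{2-\alpha}\Big)\lesssim n^{-\alpha}(\log n)^{(1-(2-\alpha)/q)_+}.
\]
This proves both upper bounds. \qed

\subsection{Proof of Theorems \ref{main} and \ref{known} (second step: lower bounds)}\label{lower}

In this subsection $\eps\in(0,1/(2C_0)]$ is a small constant. All our hypotheses $c$ satisfy $\|c-1\|_{s,p,q}\le C\eps$ with $C$ independent of $\eps$, so they belong to $\mathcal C$ once $\eps$ is small enough. The constants in the resulting risk bounds may depend on $\eps$.

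\begin{lemma}\label{assouad}
Let $f\in L_2$ be a copula density, and let $\mathcal I$ be a finite family of pure wavelets with disjoint boxes. For $\lambda\in\mathcal I$ of level $j$, let $A_\lambda$ satisfy $2^{jd}/n\le A_\lambda\le\inf_{Q_\lambda}f$. Then the functions
\[
f_\omega=f+\eps\sum_{\lambda\in\mathcal I}\omega_\lambda\sqrt{A_\lambda/n}\;\psi_\lambda,\qquad\omega\in\{0,1\}^{\mathcal I},
\]
are copula densities, and $\mathcal R_n^0(\{f_\omega\})\gtrsim\eps^2\sum_{\lambda\in\mathcal I}A_\lambda/n$.
\end{lemma}

\begin{proof}
The perturbation has zero margins. On $Q_\lambda$ its modulus is at most $\eps C_0A_\lambda\le f/2$. If $\omega$ and $\omega'$ differ in one coordinate, the Kullback divergence between the $n$-samples is at most $n\int(f_\omega-f_{\omega'})^2/f_{\omega'}\le2\eps^2$. Assouad's lemma \cite[Theorem 2.12]{T} and orthonormality give the result.
\end{proof}

\paragraph{The term $n^{-\alpha}$.}
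Take $f=1$, $A_\lambda=1$, and of the order of $2^{jd}$ pure wavelets at a level $j$ with $2^{j(2s+d)}\asymp n$. The norm of $f_\omega-1$ is $O(\eps2^{j(s+d/2)}n^{-1/2})=O(\eps)$. Lemma \ref{assouad} gives $\mathcal R_n^0\gtrsim2^{jd}/n\asymp n^{-\alpha}$. Note that $f_\omega\le3/2$.

\paragraph{Peaks with uniform margins.}
The other terms matter only if $\beta\le\alpha$ or $\sigma<\alpha$. Either condition forces $p<2$ and $\sigma<d/2$, which we now assume. Put $\gamma=d/2-\sigma$ and fix $\gamma'$ with $\gamma<\gamma'<d-1$.

We need a high peak that leaves the margins uniform, keeps the density nonnegative, and has a small Besov norm, including when $p<1$. We build it by stacking bumps.

Let $\varphi$ be a smooth probability density supported in $[-1,1]$ and positive on $[-1/2,1/2]$. For $B\ge8$, put $w=6/B$, $\varphi_w=\varphi(\cdot/w)/w$ and
\[
g(u)=\frac{w}{d\|\varphi\|_\infty^d}\Big(\prod_m\varphi_w(u_m)-\sum_m\varphi_w(u_m)\prod_{m'\ne m}\varphi(u_{m'})+(d-1)\prod_m\varphi(u_m)\Big).
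\]
The function $g$ is smooth and supported in $[-1,1]^d$. Its one-dimensional margins vanish, and $g\ge-1$. On $[-3/B,3/B]^d$ it is at least $c_\varphi B^{d-1}-1$, for some $c_\varphi>0$. Fix $B$ so large that $g\ge B^{\gamma'}$ on this cube.

With $z=(1/2,\dots,1/2)$, define for $k\ge1$
\[
g_k(u)=g(B^k(u-z)),\qquad\Gamma_k=z+B^{-k-1}[2,3]^d.
\]
The cubes $\Gamma_k$ are disjoint.

\begin{lemma}\label{cascade}
Let $0<a_1\le1/2$ and $0<a_{k+1}\le B^{\gamma'}a_k$. Then $f=1+\sum_{k=1}^{k_1}a_kg_k$ is a copula density, $f\ge a_k$ on $\Gamma_k$ for $k\le k_1$, and
\[
\|f-1\|_{s,p,q}\lesssim\big\|(a_kB^{-k\gamma})_{k\le k_1}\big\|_{\ell_q}.
\]
The norm bound is unchanged if $z$ is moved by at most $1/8$.
\end{lemma}

\begin{proof}
Let $f_k$ be the partial sums, with $f_0=1$, and let $E_k=z+B^{-k-1}[-3,3]^d$. We show by induction that $f_k\ge1/2$ everywhere and $f_k\ge1/2+B^{\gamma'}a_k$ on $E_k$.

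On the support of $g_k$ we have $f_{k-1}\ge1/2+a_k$. For $k=1$ this is the assumption on $a_1$. For $k>1$ it holds because this support lies in $E_{k-1}$. Since $g_k\ge-1$ everywhere and $g_k\ge B^{\gamma'}$ on $E_k$, the induction step follows. The later bumps vanish on $\Gamma_k\subset E_k$, so $f\ge a_k$ there.

For the norm, put $\xi=2^jB^{-k}$. If $\xi\le1$, then $g_k$ has $O(1)$ non-zero coefficients at level $j$, each $O(2^{jd/2}B^{-kd})$. If $\xi>1$, it has $O(\xi^d)$ of them, each $O(2^{-jd/2}\xi^{-r})$ by (W2) and Taylor's formula. Thus
\[
2^{j\sigma}\|\theta_j(g_k)\|_{\ell_p}\lesssim B^{-k\gamma}\min(\xi^{\sigma+d/2},\xi^{s-r}),\qquad\|P_{j_0}g_k\|_2\lesssim B^{-kd}.
\]
The minimum decays geometrically in $|j-k\log_2B|$. Sum over $k$, using the subadditivity of $\|\cdot\|_{\ell_p}^{\min(1,p)}$, and take the $\ell_q$ norm in $j$. The position of $z$ played no role in this estimate.
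\end{proof}

Let $f^{k_1}$ be the function obtained from
\[
a_k=\eps B^{k_1\gamma}B^{-(k_1-k)\gamma'},\qquad1\le k\le k_1.
\]
For large $k_1$ we have $a_1\le1/2$. Also $a_kB^{-k\gamma}=\eps B^{-(k_1-k)(\gamma'-\gamma)}$. So $f^{k_1}$ is a copula density with $\|f^{k_1}-1\|_{s,p,q}\lesssim\eps$.

\paragraph{The term $n^{-\beta}$.}
By (W4), $\Gamma_{k_1}$ contains the box of a pure wavelet of a level $j$ with $2^j\asymp B^{k_1}$. Put $A=a_{k_1}=\eps B^{k_1\gamma}$, and take $k_1$ maximal subject to $2^{jd}\le nA$. Then $B^{k_1(d-\gamma)}\asymp\eps n$.

Apply Lemma \ref{assouad} to $f^{k_1}$ and this single wavelet. The perturbation has norm $\eps2^{j\sigma}\sqrt{A/n}\le\eps A2^{-j\gamma}\lesssim\eps$. Hence
\[
\mathcal R_n^0\gtrsim A/n\asymp n^{\gamma/(d-\gamma)-1}=n^{-\beta}.
\]

\paragraph{The logarithm when $\alpha=\beta$.}
Let $k_1=\lfloor\zeta\log n\rfloor$ for a small constant $\zeta>0$. Put $\tau=\eps k_1^{-1/q}$ and $a_k=\tau B^{k\gamma}$. Lemma \ref{cascade} gives a copula density $f$ with $\|f-1\|_{s,p,q}\lesssim\eps$.

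For $k\le k_1$, let $j(k)$ be the largest integer with
\[
2^{j(k)(2s+d)}\le n\tau B^{k(2d/p-\gamma)}.
\]
Uniformly in $k$, we have $2^{j(k)}=n^{1/(2s+d)+O(\zeta)+o(1)}$. For small $\zeta$ and large $n$, it follows that $2^{j(k)}\ge C_0B^{k+1}$ and $2^{j(k)d}\le na_k$.

Place $m_k\asymp2^{j(k)d}B^{-kd}$ pure wavelets of level $j(k)$ with disjoint boxes in $\Gamma_k$, and give them $A_\lambda=a_k$. By the choice of $j(k)$,
\[
2^{j(k)\sigma}m_k^{1/p}\sqrt{a_k/n}\asymp\tau.
\]
Since $2d/p>\gamma$, each level is used for a bounded number of values of $k$. The perturbation in Lemma \ref{assouad} therefore has norm $O(\eps\tau k_1^{1/q})=O(\eps)$. We get
\[
\mathcal R_n^0\gtrsim\sum_{k\le k_1}\frac{m_ka_k}n\asymp n^{-\alpha}\tau^{2-\alpha}\sum_{k\le k_1}B^{k[(1-\alpha)(2d/p-\gamma)-d+\gamma]}.
\]
With $\varrho=d/\gamma$ and $\vartheta$ as in Section \ref{upper}, the bracket equals
\[
\gamma(\alpha-\varrho\vartheta)=\gamma(\varrho-1)(\alpha-\beta)=0.
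\]
So $\mathcal R_n^0\gtrsim n^{-\alpha}(\log n)^{1-(2-\alpha)/q}$. Together with the two previous bounds, this gives $\mathcal R_n^0\gtrsim v_n$ in all cases. Theorem \ref{known} is proved.

\paragraph{The term $n^{-\sigma}$.}
Let $k_1$ be the least integer with $B^{k_1}\ge\sqrt n$. Let $h$ be a large fixed integer, and put $\delta=2B^{h-k_1}\asymp n^{-1/2}$. With $e_1=(1,0,\dots,0)$, consider
\[
c_0=f^{k_1},\qquad c_1(u)=1+\sum_{k\le k_1}a_kg_k(u-\delta e_1).
\]
Both belong to $\mathcal C$ for large $n$.

On $\Gamma_{k_1}$ we have $c_0\ge a_{k_1}$. On the same cube, $g_k(u-\delta e_1)=0$ for $k\ge k_1-h$. So, if $h$ and then $n$ are large enough,
\[
c_1\le1+O(B^{-h\gamma'}a_{k_1})\le a_{k_1}/2\quad\text{on }\Gamma_{k_1}.
\]
It follows that
\[
\|c_0-c_1\|_2^2\gtrsim a_{k_1}^2B^{-k_1d}\asymp B^{-2k_1\sigma}\asymp n^{-\sigma}.
\]

Under the first hypothesis, take the copula density $c_0$ and uniform margins. Under the second, take $c_1$, uniform margins for $m\ge2$, and the piecewise linear margin $F_1$ through the points
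\[
(0,0),\quad(1/4,1/4+\delta),\quad(3/4,3/4+\delta),\quad(1,1).
\]
The density of $X_l$ is $c_0(x)$ in the first case and $c_1(F_1(x_1),x_2,\dots,x_d)F_1'(x_1)$ in the second. These densities are equal when $x_1\in[1/4,3/4]$. Elsewhere the first equals $1$ and the second equals $1\pm4\delta$.

Their $\chi^2$ divergence is thus $8\delta^2$, and the Kullback divergence between the $n$-samples is at most $8n\delta^2=O(1)$. The two-point bound \cite[Theorem 2.2]{T} gives $\mathcal R_n\gtrsim n^{-\sigma}$. Since $\mathcal R_n\ge\mathcal R_n^0$, Theorem \ref{main} follows. \qed

\subsection{Proofs of Theorems \ref{bounded} and \ref{maxiset}}

We first show that, if $\|c\|_\infty$ and $\|c-1\|_{\alpha,2,\infty}$ are bounded, then
\begin{equation}\label{oraclebdd}
\E\|\widetilde c-c\|_2^2\lesssim\sum_{j\le J}\cO(\Lambda_j,1/n)+n^{-\alpha}.
\end{equation}
Since $\cH(A)\le(\|c\|_\infty/A)^K$, Proposition \ref{risk} applies with $t=\alpha$ and $\varrho=2+2s/d$. Let $S$ attain $\cO(\Lambda_j,1/n)$, and use the subset $S\cap\cU_{ji}$ in $\cO(\cU_{ji},2^i/n)$.

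Each omitted square is counted at most twice in the sum over $i$. Next, $\E|S\cap\cU_{ji}|\le\pi_i|S|$ for some $\pi_i\le1$ with $\pi_i\asymp2^{-iK}$. By concavity of $\Delta(\cdot,m)$,
\[
\E\,\Delta(|S\cap\cU_{ji}|,|\cU_{ji}|)\le\Delta(\pi_i|S|,|\Lambda_j|)\le\pi_i\log(e/\pi_i)\,\Delta(|S|,|\Lambda_j|).
\]
As $\sum_i2^i\pi_i\log(e/\pi_i)\lesssim1$, this proves (\ref{oraclebdd}). We also note that a bounded $c$ satisfies $\|\theta_j\|_{\ell_\infty}\lesssim2^{-jd/2}$.

\begin{proof}[Proof of Theorem \ref{bounded}]
The lower bound is the first one in Section \ref{lower}. For the upper bound, assume $p\le2$. Then
\[
\|\theta_j\|_{\ell_2}^2\le\|\theta_j\|_{\ell_p}^p\|\theta_j\|_{\ell_\infty}^{2-p}\lesssim2^{-jps}.
\]
We have $ps\ge2\alpha$, because $p(2s+d)>2d\ge4$. So (\ref{oraclebdd}) applies. Lemma \ref{jackson} with $\eps=\vartheta\pm\eps'$ bounds $\cO(\Lambda_j,1/n)$ by a constant times $n^{-\alpha}k_{j0}$. Here $k_{j0}$ is defined as in (\ref{oneterm}) with $x_0=y_j=1$, and $\sum_jk_{j0}\lesssim1$.
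\end{proof}

\begin{proof}[Proof of Theorem \ref{maxiset}]
Let $c\in\mathcal W_L(2-2\alpha)$ be bounded. Grouping the coefficients dyadically by size gives $\sum_\lambda\min(\theta_\lambda^2,x^2)\lesssim x^{2\alpha}$ for $x\le1$. With $x=2^{-jd/2}$, this yields $\|\theta_j\|_{\ell_2}^2\lesssim2^{-jd\alpha}\le2^{-2j\alpha}$. So (\ref{oraclebdd}) applies, and
\[
\sum_{j\le J}\cO(\Lambda_j,1/n)\lesssim\sum_\lambda\min(\theta_\lambda^2,\log n/n)\lesssim r_n.
\]

For the second claim, choose for each large $j$ a family $\mathcal I_j$ of pure wavelets of level $j$ with disjoint boxes and $|\mathcal I_j|\asymp2^{jd}$. Put
\[
c=1+\eps\sum_jj^{s/d}2^{-j(s+d/2)}\sum_{\lambda\in\mathcal I_j}\psi_\lambda.
\]
For small $\eps$ this is a bounded copula density, and $\|c-1\|_{\alpha,2,\infty}<\infty$ because $s>\alpha$. By (\ref{oraclebdd}), its risk is at most a constant times
\[
\sum_j\min\big(2^{jd}/n,\ j^{2s/d}2^{-2js}\big)+n^{-\alpha}\lesssim r_n.
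\]
If $x$ is half the common value of the non-zero coefficients of level $j$, then $x^{2-2\alpha}|\mathcal I_j|\asymp j^\alpha\to\infty$. Hence $c\notin\mathcal W_L(2-2\alpha)$.
\end{proof}

\section{Appendix}

\subsection{A technical lemma}

The next lemma is a form of the model selection bound of \cite{BM}. We include the proof because our noise need not be Gaussian or centred. For a vector $y$, we write $y_S$ for the vector that agrees with $y$ on $S$ and vanishes elsewhere.

\begin{lemma}\label{select}
Let $y=x+\xi\in\mathbb R^m$. Assume that the coordinates of $\xi$ are independent and that $\E\exp(\xi_\lambda^2/(16C_0^2v))\le e$. Put $\mathrm{pen}(S)=\kappa v\Delta(|S|,m)$, and let $\widehat S$ maximize $\|y_S\|^2-\mathrm{pen}(S)$. Then
\[
\E\|y_{\widehat S}-x\|^2\lesssim\min_S\{\|x_{S^c}\|^2+\mathrm{pen}(S)\}+v.
\]
\end{lemma}

\begin{proof}
Let $Z=\max_S\{\|\xi_S\|^2/(16C_0^2v)-3\Delta(|S|,m)\}$, which is nonnegative. Since $\binom mk\le e^{\Delta(k,m)}$ and $\Delta(k,m)\ge k$, we have $\E e^Z\le\sum_{k\ge0}e^{-k}<2$. So $\E Z<1$. With $Z'=16C_0^2vZ$, every $S$ satisfies
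\[
\|\xi_S\|^2\le\mathrm{pen}(S)/4+Z'.
\]
Fix $S$. By the definition of $\widehat S$,
\[
\|y_{S\setminus\widehat S}\|^2+\mathrm{pen}(\widehat S)\le\|y_{\widehat S\setminus S}\|^2+\mathrm{pen}(S)\le2\|x_{S^c}\|^2+2\|\xi_{\widehat S}\|^2+\mathrm{pen}(S).
\]
Hence
\[
\|y_{S\setminus\widehat S}\|^2+\mathrm{pen}(\widehat S)/2\le2\|x_{S^c}\|^2+\mathrm{pen}(S)+2Z'.
\]
The result follows by inserting these bounds in
\[
\|y_{\widehat S}-x\|^2\le\|\xi_{\widehat S}\|^2+\|x_{S^c}\|^2+2\|y_{S\setminus\widehat S}\|^2+2\|\xi_S\|^2.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{ranks}}

The assumption on $c$ and (W1), (W3) give
\begin{equation}\label{approx}
\|c-P_jc\|_2\lesssim2^{-jt},\qquad\|\nabla P_jc\|_2\lesssim2^{j(1-t)},\qquad\|P_jc\|_\infty\lesssim2^{j(d/2-t)}.
\end{equation}
Taking $2^{-j}\asymp|h|$ in the first two bounds, we get
\begin{equation}\label{modulus}
\int_{u,\,u+h\in[0,1]^d}|c(u+h)-c(u)|^2\,du\lesssim|h|^{2t}.
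\end{equation}

\paragraph{The good event.}
Let $D=1/M+\max_{m,k}|U^m_{(k)}-k/M|$, so that $|G(u)-u|_\infty\le D$. By the Dvoretzky--Kiefer--Wolfowitz inequality, every moment of $\sqrt nD$ is bounded in $n$.

Let $\Omega$ be the event that, for all $m$ and all $0\le k<k'\le M$,
\[
\Big|U^m_{(k')}-U^m_{(k)}-\frac{k'-k}M\Big|\le\frac{C_1}M\Big(\sqrt{(k'-k)\log n}+\log n\Big).
\]
The difference $U^m_{(k')}-U^m_{(k)}$ has the law of $U^m_{(k'-k)}$, whose tails are binomial probabilities. Bernstein's inequality and a union bound give $\Pp(\Omega^c)\le n^{-d-1}$ for a suitable $C_1=C_1(d)$. We work on $\Omega$ from now on.

\paragraph{Proof of (\ref{local}).}
Let $\lambda\in\Lambda_j$, and let $[a,a')$ be the $m$th side of $Q_\lambda$. The numbers $aM$ and $a'M$ are integers, so $R_\lambda$ is the box with sides $[U^m_{(aM)},U^m_{(a'M)})$.

For $aM\le k<k'\le a'M$, the deviation allowed in the definition of $\Omega$ is $O(2^{-j}\delta_j)$. Also $\delta_j\le\delta_J\to0$. Let $T_\lambda$ be the coordinatewise increasing affine map from $R_\lambda$ onto $Q_\lambda$. We deduce that
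\begin{equation}\label{affine}
\frac{|Q_\lambda|}{|R_\lambda|}=1+O(\delta_j),\qquad|G(u)-T_\lambda u|_\infty\lesssim2^{-j}\delta_j\quad(u\in R_\lambda).
\end{equation}
Define
\[
\psi'_\lambda=\frac{|Q_\lambda|}{|R_\lambda|}\,(\psi_\lambda\circ T_\lambda)\one_{R_\lambda},\qquad
\theta'_\lambda=\int\psi'_\lambda c,\qquad
\eta_\lambda=\int_{R_\lambda}(\psi_\lambda\circ G-\psi'_\lambda)\,c.
\]
Then $\int\psi_\lambda\,d\mu=\theta'_\lambda+\eta_\lambda$. Since $\int_{R_\lambda}c=\mu(Q_\lambda)$, the bounds (\ref{local}) follow from (\ref{affine}) and (W1).

\paragraph{Proof of (\ref{shift}).}
We claim that
\begin{equation}\label{close}
\|\psi'_\lambda-\psi_\lambda\|_\infty\lesssim2^{jd/2}\,2^jD.
\end{equation}
On $R_\lambda$, this follows from (W1), because $|T_\lambda u-u|_\infty\le D$ and $|Q_\lambda|/|R_\lambda|=1+O(2^jD)$. Now let $u\in Q_\lambda\setminus R_\lambda$. Since $U^m_{(0)}=0$ and $U^m_{(M)}=1$, the point $u$ is within $D$ of a face of $Q_\lambda$ that is not contained in the boundary of the unit cube. The wavelet vanishes on that face by continuity, so (W1) gives (\ref{close}) again.

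By (\ref{close}), $\|\psi'_\lambda-\psi_\lambda\|_2\lesssim2^jD$. Both functions have integral zero, so we may subtract from $c$ its mean over $Q_\lambda$. The Cauchy--Schwarz and Jensen inequalities give
\[
(\theta'_\lambda-\theta_\lambda)^2\lesssim4^jD^2\,2^{jd}\int_{Q_\lambda\cup R_\lambda}\int_{Q_\lambda}|c(u)-c(u')|^2\,du'\,du.
\]
In this integral $|u-u'|_\infty\le C_02^{-j}+D$, and each $u'$ lies in at most $C_0$ boxes of level $j$. By (\ref{modulus}),
\[
\sum_{\lambda\in\Lambda_j}(\theta'_\lambda-\theta_\lambda)^2\lesssim4^jD^2\,2^{jd}(2^{-j}+D)^{d+2t}=D^2\,2^{2j(1-t)}(1+2^jD)^{d+2t}.
\]
The sum over $j\le J$ is $O\big(n^{-t}(1+\sqrt nD)^{d+4}\big)$. Taking expectations proves (\ref{shift}).

\paragraph{Proof of (\ref{cubic}).}
By (\ref{approx}),
\[
\mu(Q_\lambda)\le|R_\lambda|\,\|P_jc\|_\infty+|R_\lambda|^{1/2}\|c-P_jc\|_2\lesssim2^{-j(d/2+t)}.
\]
The boxes $R_\lambda$ of a given level and colour are disjoint, so
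\[
\sum_{\lambda\in\Lambda_j}\mu(Q_\lambda)^2\le\sum_{\lambda\in\Lambda_j}|R_\lambda|\int_{R_\lambda}c^2\lesssim2^{-jd}.
\]
Since $d\ge2$ and $t<1$, the left side of (\ref{cubic}) is at most a constant times
\[
\frac{\log^2n}n\sum_{j\le J}2^{j(2-d/2-t)}\lesssim n^{-(1+t)/2}\log^2n\lesssim n^{-t}.\qed
\]

\subsection{Proof of Proposition \ref{risk}}

We treat $\widetilde c$. The proof for $\widehat c$ is the same, with $\Omega$ the sure event, $G$ the identity, $R_\lambda=Q_\lambda$, $\theta'_\lambda=\theta_\lambda$ and $\eta_\lambda=0$.

The levels above $J$ contribute $\sum_{j>J}\|\theta_j\|_{\ell_2}^2\lesssim n^{-t}$. Each empirical scaling coefficient has conditional bias $O(D)$ and conditional variance $O(1/n)$, so these coefficients contribute $O(1/n)$. Next, $\sum_{\lambda\in\Lambda_j}|\widehat\theta_\lambda|\lesssim2^{jd/2}$, which gives $\|\widetilde c\|_2^2\lesssim n^{d/2}$. So $\Omega^c$ contributes $O(1/n)$.

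We set $\cU_{ji}=\emptyset$ on $\Omega^c$. From now on we fix the first $M-1$ observations in $\Omega$, and write $\E_1$ and $\Pp_1$ for the conditional expectation and probability. Each $N_\lambda$ is then binomial with mean $\nu_\lambda=N\mu(Q_\lambda)$. Comparison with factorial moments gives
\begin{equation}\label{fact}
\E_1N_\lambda^k\one\{N_\lambda\ge k\}\le\frac{k^k}{k!}\,\nu_\lambda^k,\qquad k\ge1.
\end{equation}

\paragraph{Step 1: the sets $\cU_{ji}$.}
Let $\mathcal A_{ji}$ be the set of active indices of level $j$ and height $i$. Let
\[
\mathcal A'_{ji}=\{\lambda\in\Lambda_j:\ 2^i\le\max(1,2^{jd}\mu(Q_\lambda))<2^{i+1}\},\qquad\cU_{ji}=\mathcal A_{ji}\cup\mathcal A'_{ji}.
\]
Each index belongs to at most two of the $\cU_{ji}$.

Let $i\ge1$. If $\lambda\in\mathcal A_{ji}$, then $N_\lambda\ge\max(K,2^{i-jd}N)$. Markov's inequality and (\ref{fact}), with $k=1$ and $k=K$, give the first bound below. Jensen's inequality gives the second:
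\[
\Pp_1(\lambda\in\cU_{ji})\lesssim\Phi\big(2^{jd-i}\mu(Q_\lambda)\big)\lesssim2^{jd}\int_{R_\lambda}\Phi(2^{-i}c).
\]
Summing over $\lambda$ yields $\E_1|\cU_{ji}|\lesssim2^{jd}\cH(2^i)$. If $c\le L$, the same display gives $\Pp_1(\lambda\in\cU_{ji})\lesssim2^{-iK}$. Both bounds are trivial for $i=0$, since $\cH(1)\ge\Phi(1)=1$.

\paragraph{Step 2: one stratum.}
Fix a level $j$ and a colour. Condition further on which box of this colour, if any, contains each $V_l$. The counts and the strata of this colour are then fixed. Because the boxes are disjoint, the $\widehat\theta_\lambda$ of this colour are conditionally independent.

Put $\chi_\lambda=(N_\lambda/\nu_\lambda)\one\{N_\lambda\ge K\}$, with $\chi_\lambda=0$ if $\nu_\lambda=0$. Let $\cS$ be a stratum of height $i$ and let $v=2^i/N$. For $\lambda\in\cS$, the variable $\widehat\theta_\lambda$ is a sum of $N_\lambda$ independent terms bounded by $C_02^{jd/2}/N$. Its conditional mean is $\chi_\lambda(\theta'_\lambda+\eta_\lambda)$.

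By Hoeffding's lemma, its centred version $\zeta_\lambda$ is sub-Gaussian with variance proxy $C_0^22^{jd}N_\lambda/N^2\le2C_0^2v$. So $\exp(\zeta_\lambda^2/(8C_0^2v))$ has conditional mean at most $\sqrt2$. Define
\[
w_\lambda=\chi_\lambda\eta_\lambda\one\{(\chi_\lambda\eta_\lambda)^2>v\},\qquad x_\lambda=\chi_\lambda\theta'_\lambda+w_\lambda.
\]
Then $(\widehat\theta_\lambda-x_\lambda)^2\le2\zeta_\lambda^2+2v$. Since $\sqrt2\,e^{1/8}<e$, Lemma \ref{select} applies to the criterion (\ref{crit}). With the triangle inequality, it shows that the conditional risk on $\cS$ is at most a constant times
\[
\cO(\cS,v)+v+\sum_{\lambda\in\cS}(x_\lambda-\theta_\lambda)^2.
\]
For an inactive index put $x_\lambda=w_\lambda=0$. Its loss is then exactly $(x_\lambda-\theta_\lambda)^2$.

There are at most $C_0$ strata for given $j$ and $i$, and they are subsets of $\cU_{ji}$. Also $N\ge n/2$. So the terms $\cO(\cS,v)$ are controlled by the first sum in (\ref{oracle}). We bound the other two kinds of terms in turn.

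\paragraph{Step 3: the terms $(x_\lambda-\theta_\lambda)^2$.}
Write
\[
x_\lambda-\theta_\lambda=(\chi_\lambda-1)\theta'_\lambda+(\theta'_\lambda-\theta_\lambda)+w_\lambda.
\]
The middle term is handled by (\ref{shift}).

For the last term, (\ref{local}) and $v\ge2^{jd}N_\lambda/(2N^2)$ give
\[
w_\lambda^2\le(\chi_\lambda\eta_\lambda)^4/v\lesssim\delta_j^4\,2^{jd}N^{-2}N_\lambda^3\one\{N_\lambda\ge3\}.
\]
By (\ref{fact}) and (\ref{cubic}), $\sum_\lambda\E_1w_\lambda^2\lesssim n^{-t}$.

For the first term, (\ref{fact}) with $k=2$ gives $\E_1\chi_\lambda^2\le2$. If $\nu_\lambda\ge2K$, Chebyshev's inequality gives
\[
\E_1(\chi_\lambda-1)^2\le1/\nu_\lambda+\Pp_1(N_\lambda<K)\le5/\nu_\lambda.
\]
In all cases, therefore, $\E_1(\chi_\lambda-1)^2\lesssim\min(1,1/\nu_\lambda)$. Using (\ref{local}),
\[
\E_1(\chi_\lambda-1)^2\theta_\lambda'^{\,2}\lesssim\min\Big(\theta_\lambda'^{\,2},\frac{2^{jd}\mu(Q_\lambda)}n\Big)\lesssim(\theta'_\lambda-\theta_\lambda)^2+\min\Big(\theta_\lambda^2,\frac{2^{jd}\mu(Q_\lambda)}n\Big).
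\]
The sum of the last minimum over $\lambda\in\mathcal A'_{ji}$ is at most $2\,\cO(\mathcal A'_{ji},2^i/n)\le2\,\cO(\cU_{ji},2^i/n)$.

\paragraph{Step 4: the terms $v$.}
A stratum of level $j$ and height $i$ can exist only if $2^i\ge2^{jd}/N$, because $N_\lambda\ge K\ge2$. By Step 1 and the assumption on $\cH$, it exists with probability $O(\min(1,2^{jd-i\varrho}))$. The expected sum of the terms $v$ is thus at most a constant times
\[
\sum_j\ \sum_{i:\,2^i\ge2^{jd}/N}\frac{2^i}n\min(1,2^{jd-i\varrho})
\lesssim\sum_j\min\Big(\frac{2^{jd/\varrho}}n,\ (n2^{-jd})^{\varrho-2}\Big)
\lesssim n^{-\frac{\varrho-2}{\varrho-1}}.
\]
The last bound holds because the two geometric sequences cross at $2^{jd}=n^{\varrho/(\varrho-1)}$. This proves (\ref{oracle}). \qed

\begin{thebibliography}{99}
\bibitem{ALT} F. Autin, E. Le Pennec, K. Tribouley, Thresholding methods to estimate the copula density, arXiv:0802.2424; \emph{J. Multivariate Anal.} 101 (2010), 200--222.
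\bibitem{Beare} B. K. Beare, Copulas and temporal dependence, \emph{Econometrica} 78 (2010), 395--410.
\bibitem{B} L. Birg\'e, Model selection for density estimation with $\mathbb L_2$-loss, arXiv:0808.1416.
\bibitem{BM} L. Birg\'e, P. Massart, Gaussian model selection, \emph{J. Eur. Math. Soc.} 3 (2001), 203--268.
\bibitem{CDV} A. Cohen, I. Daubechies, P. Vial, Wavelets on the interval and fast wavelet transforms, \emph{Appl. Comput. Harmon. Anal.} 1 (1993), 54--81.
\bibitem{CDKP} A. Cohen, R. DeVore, G. Kerkyacharian, D. Picard, Maximal spaces with given rate of convergence for thresholding algorithms, \emph{Appl. Comput. Harmon. Anal.} 11 (2001), 167--191.
\bibitem{GMT} C. Genest, E. Masiello, K. Tribouley, Estimating copula densities through wavelets, \emph{Insurance Math. Econom.} 44 (2009), 170--181.
\bibitem{LW} O. Lepski, T. Willer, Estimation in the convolution structure density model. Part II: adaptation over the scale of anisotropic classes, arXiv:1704.04420.
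\bibitem{NP} Y. I. Ngounou Bakam, D. Pommeret, Nonparametric estimation of copulas and copula densities by orthogonal projections, arXiv:2010.15351.
\bibitem{P} J. Peetre, Espaces d'interpolation et th\'eor\`eme de Soboleff, \emph{Ann. Inst. Fourier} 16 (1966), 279--317.
\bibitem{RRT} P. Reynaud-Bouret, V. Rivoirard, C. Tuleau-Malot, Adaptive density estimation: a curse of support?, arXiv:0907.1794.
\bibitem{Sart} M. Sart, Minimax bounds for Besov classes in density estimation, \emph{Electron. J. Stat.} 15 (2021), 3184--3216.
\bibitem{SM} C. T. Seck, S. Mamane, Strong uniform convergence rates of the linear wavelet estimator of a multivariate copula density, arXiv:2303.05627.
\bibitem{Sklar} A. Sklar, Fonctions de r\'epartition \`a $n$ dimensions et leurs marges, \emph{Publ. Inst. Statist. Univ. Paris} 8 (1959), 229--231.
\bibitem{T} A. B. Tsybakov, \emph{Introduction to Nonparametric Estimation}, Springer, 2009.
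\end{thebibliography}

\end{document}
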